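# Optimal *Consensus+Innovations* Estimation Can Take Quadratic Time to Reach Consensus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a network of $N$ agents, each holding one independent Gaussian observation of an unknown parameter. In every round, each agent announces its posterior mean to its neighbors and updates it with the optimal gains. DeMarzo, Vayanos, and Zwiebel showed that all agents reach the centralized estimate within $N^2$ rounds. Mossel, Olsman, and Tamuz proved the bound $2ND$, where $D$ is the diameter, and conjectured that $O(N)$ rounds always suffice. We disprove the conjecture with explicit undirected networks of bounded degree that need $\Omega(N^2)$ rounds. We also prove that the worst-case convergence time is $\Theta(ND)$ throughout the range $14\le D\le N$. Both known upper bounds are therefore tight up to constant factors.

**Index Terms.** Distributed estimation, Bayesian learning, consensus, innovations, convergence time.

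## I. Introduction

The Gauss–Markov principle tells an estimator how to use new data: remove the predictable part and weight the remaining innovation according to its covariance. A fusion center that receives all the observations applies the principle once. Agents in a sparse network must apply it repeatedly, since they hear only their neighbors' estimates and these estimates overlap.

Das and Moura [1] built a distributed Kalman filter on this principle. They organize the problem around the network-wide sum of pseudo-observations, treat the neighbors' estimates as measurements, and compute the gains from the joint error statistics of the agents. Their concern is the mean-squared error (MSE) in tracking a time-varying field. We study a similar update and ask a question that [1] does not consider. If the parameter is static and the agents remember everything they have heard, how many rounds do they need to reach the centralized estimate?

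Earlier work on this question falls into two groups: (a) independent observations on a network, and (b) observations whose joint law can be chosen freely.

In the first group, DeMarzo, Vayanos, and Zwiebel [2] proved convergence to the centralized estimate within $N^2$ rounds. Mossel, Olsman, and Tamuz [3], extending a 2010 manuscript of Mossel and Tamuz, obtained the bound $2ND$. They also showed that $D$ rounds suffice on trees and on distance-transitive graphs. They asked whether $O(ND)$ can be improved and conjectured the bound $O(N)$. We know of no earlier superlinear lower bound.

In the second group, Geanakoplos and Polemarchakis [4] showed that two agents with suitably dependent information can take arbitrarily long to agree. Aaronson [5] showed that approximate agreement is fast. For least-squares agents on a directed acyclic graph, Kearns, Roth, and Ryu [6] used a chain of correlated Gaussian features to force large depth. Optimal rates and optimal networks for that model appear in [7]–[9]. These lower bounds choose the correlations of the data. In the model of [2], [3], the observations are conditionally independent and identically distributed, every link is bidirectional, and only the graph can be chosen.

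Our network makes the agents generate the required correlations themselves. In a first phase, three distant hubs learn overlapping sums of one another's observations. Afterwards, each hub receives only one useful innovation per crossing of the network. Its error then stays in a Krylov space that gains one dimension per crossing, and it cannot vanish before $\Omega(N)$ crossings. Distributing a tridiagonal problem among separate machines is a known device for lower bounds in distributed optimization [10], [11]. The work here is to show that a graph alone can force Bayesian agents into such an iteration.

Section II gives the model. Section III describes the estimator and states the main theorem. Section IV constructs the network, and Section V analyzes its errors. Section VI concludes. The Appendix contains all proofs.

## II. Parameter, Observation, and Communication

The agents are the vertices of a finite, simple, connected, undirected graph $\mathcal G=(V,E)$ with $|V|=N$ and diameter $D$. We write $d$ for graph distance and $B(x,t)$ for the closed ball of radius $t$ about $x$. The assumptions are those of [3].

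**Assumption 1 (Gaussian observations).** Agent $x$ observes $z_x=\theta+\nu_x$ once. The $\nu_x$ are independent standard Gaussians, and $\theta\in\mathbb R$ has the flat prior.

**Assumption 2 (Prior information and recall).** Every agent knows $\mathcal G$. At time $t=0,1,\dots$, agent $x$ announces to its neighbors
$$
\hat\theta_x(t)=\mathbb E\big[\theta\mid z_x,\ \hat\theta_y(s):y\sim x,\ s<t\big].
$$

The centralized estimate is $N^{-1}\sum_x z_x$. The *convergence time* $\tau(\mathcal G)$ is the first time at which every $\hat\theta_x(t)$ equals it as a random variable. Let $\tau^*(N,D)$ be the largest convergence time among graphs with at most $N$ agents and diameter at most $D$. The only result we import is [3, Theorem 2.4]:
$$
\tau(\mathcal G)\le 2ND. \tag{1}
$$

## III. Distributed Estimation

### A. Information form

We identify the statistic $\xi^Tz$ with the vector $\xi\in\mathbb R^V$. A set of agents also stands for its indicator vector, so a sum of sets is a sum of vectors. We write $e_x$ for a unit vector, $\mathbb R^X$ for the vectors supported on $X$, and $\Pi_W$ for orthogonal projection onto $W$. In the present model, the summed pseudo-observation of [1] is $\mathbf 1^Tz$.

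**Proposition 1.** *Define*
$$
U_x(0)=\mathbb Re_x,\qquad p_x(t)=\Pi_{U_x(t)}\mathbf 1,\qquad U_x(t+1)=U_x(t)+\operatorname{span}\{p_y(t):y\sim x\},
$$
*and let $\varepsilon_x(t)=\mathbf 1-p_x(t)$. Then $\hat\theta_x(t)=p_x(t)^Tz/\|p_x(t)\|^2$, with MSE $1/(N-\|\varepsilon_x(t)\|^2)$. If the columns of $\Psi$ are the innovations $(I-\Pi_{U_x(t)})(p_y(t)-p_x(t))$, $y\sim x$, then*
$$
p_x(t+1)=p_x(t)+\Psi(\Psi^T\Psi)^\dagger\Psi^T\varepsilon_x(t). \tag{2}
$$
*All agents hold the same estimator if and only if all errors $\varepsilon_x(t)$ vanish.*

Equation (2) is a *consensus+innovations* update with Gauss–Markov gains. We call $p_x(t)$ the *message* of $x$, and we say that $x$ *knows* $\xi$ at time $t$ if $\xi\in U_x(t)$. Agent $x$ is *exact* at time $t$ if $p_x(t)=B(x,t)$.

### B. Convergence time

**Theorem 1.** *For all integers $q\ge1$ and $n\ge4$, the graph $\mathcal G(q,n)$ of Section IV has at most $93qn$ agents, has diameter at most $4n-2$, and satisfies*
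$$
\tau(\mathcal G(q,n))\ \ge\ 3n-2+2\lceil q/2\rceil(n-1)^2. \tag{3}
$$
*In particular:*

*(a) $\mathcal G(1,n)$ has $N=93n-11$ agents, maximum degree $37$, and $\tau\ge N^2/5000$.*

*(b) For $N\ge372$ and $14\le D\le N$,*
$$
ND/62000\ \le\ \tau^*(N,D)\ \le\ 2ND .
$$

### C. Propagation of information

The next four lemmas hold on any graph. We write $\partial X$ for the agents outside $X$ that have a neighbor in $X$.

**Lemma 1.**

*(a) $U_x(t)\subseteq\mathbb R^{B(x,t)}$. Hence $x$ is exact at time $t$ if it knows $B(x,t)$.*

*(b) For $x\in X\subseteq V$,*
$$
U_x(t)\subseteq\mathbb R^{X\cap B(x,t)}+\operatorname{span}\{p_y(s):y\in\partial X,\ s\le t-d(x,y)\}.
$$

*(c) If $x$ knows $\mathbf 1-\xi$ at time $t$ and $\xi\perp U_x(t)$, then $\varepsilon_x(t)=\xi$.*

Observations along a path are learned one at a time, whatever else the path carries.

**Lemma 2.** *Let $x_0,\dots,x_{k-1}$, $k\ge2$, be a path in which $x_1,\dots,x_{k-2}$ have degree two. Put $X_j=\{x_j\}$ for $j<k$, and let $X_k$ consist of the neighbors of $x_{k-1}$ other than $x_{k-2}$. Suppose $d(x_0,y)=j$ for all $y\in X_j$. Then $x_i$ knows $X_j$ at time $j-i$ for $0\le i<j\le k$. If $i\le k-2$, moreover,*
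$$
p_{x_{i+1}}(j-i-1)\in X_j+U_{x_i}(j-i-1).
$$

For neighbors $x,y$, the *half-sphere* of radius $s$ from $x$ toward $y$ is the set $H_s$ of agents at distance $s$ from $x$ and $s-1$ from $y$. The following subtraction is the one used for trees in [3].

**Lemma 3.** *Suppose no agent is equidistant from the neighbors $x$ and $y$, and both are exact before time $t$. Then $x$ knows $H_1,\dots,H_t$ at time $t$.*

A path can also deliver messages that the receiver has no immediate use for.

**Lemma 4.** *Let $x_0,\dots,x_k$, $k\ge2$, be a shortest path whose interior agents have degree two. Suppose that $x_0$ is exact through time $s$, that $x_k$ is exact through time $s+k-2$, and that:*

*(i) for each $1\le i\le s$, some agent $y$ off the path has $d(x_0,y)=i$ and $d(x_k,y)\ge i+k-1$;*

*(ii) for each $1\le j\le s+k-2$, some agent $y$ off the path has $d(x_k,y)=j$ and $d(x_0,y)>s$.*

*Then $x_k$ knows $B(x_0,i)$ at time $i+k$ for $0\le i\le s$.*

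## IV. Network Design

Fix $q\ge1$ and $n\ge4$, and put
$$
\ell=n-1,\qquad L=2\ell,\qquad t_k=n+(k+1)L\quad(k\ge-1).
$$
Thus $t_0=3n-2$. Throughout, $\{u,v,w\}=\{1,2,3\}$.

### A. Star, streams, and relays

*Star.* A center $o$ is joined to hubs $h_1,h_2,h_3$ by three paths of length $\ell$, called arms. The star includes the hubs. Each hub has a *cluster* consisting of streams, tips, and relays.

*Streams.* A stream $\sigma$ is a path $\sigma_1,\dots,\sigma_{n-1}$ with two extra agents. Agent $\sigma_1^\circ$ is joined to $\sigma_1$, and agent $\sigma_2^\circ$ is joined to $\sigma_1$ and $\sigma_2$. The end $\sigma_{n-1}$ is joined to each agent of a *tip set* $\sigma(n)$. The other *layers* of the stream are
$$
\sigma(1)=\{\sigma_1,\sigma_1^\circ\},\qquad \sigma(2)=\{\sigma_2,\sigma_2^\circ\},\qquad \sigma(t)=\{\sigma_t\}\quad(3\le t<n),
$$
and $\sigma(t)=\emptyset$ for $t>n$. For a set $P$ of streams, put $P(t)=\bigcup_{\sigma\in P}\sigma(t)$.

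For each $i=0,\dots,q$, cluster $v$ has a triple of streams $A_i=\{a_i,b_i^u,b_i^w\}$. Its tips are $2q+1$ agents $\delta_1,\dots,\delta_q,\eta_0,\dots,\eta_q$, assigned by
$$
a_i(n)=\{\delta_i\},\qquad b_i^u(n)=b_i^w(n)=\{\eta_i,\delta_{i+1}\}.
$$
Here $\delta_0$ and $\delta_{q+1}$ are omitted. Hub $h_v$ is joined to both agents of $\sigma(1)$ for every stream of its cluster. Different clusters have disjoint streams and tips.

*Relays.* For each $u\ne v$ and each $i$, cluster $v$ has three relays *aimed at* $u$. Their types $(P,Q)$ are
$$
(A_i,\emptyset),\qquad (A_i,A_i),\qquad (\{a_i,b_i^u\},\{a_i\}). \tag{4}
$$
A relay $r$ of type $(P,Q)$ is joined to $h_v$, to both agents of $\sigma(1)$ for $\sigma\in P$, and to both agents of $\sigma(2)$ for $\sigma\in Q$. It is also the first agent of its own *wire*, a path with positions $1,\dots,2n-1$. The last agent of the wire is joined to $h_u$.

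This defines $\mathcal G(q,n)$. Every permutation of $\{1,2,3\}$ induces an automorphism.

### B. Distances

The *depth* of an agent outside the star is its distance to the nearest hub. Let $Y_v$ consist of arm $v$ (including $o$ and $h_v$), the streams and tips of cluster $v$, and all wires that start in cluster $v$ or are aimed at $v$. Then $Y_1\cup Y_2\cup Y_3=V$. For a relay $r$ of type $(P,Q)$, define the *forms*
$$
f_r(t)=P(t)+Q(t+1),\qquad t\ge1 .
$$

**Proposition 2.**

*(a) A layer $\sigma(t)$ of cluster $v$ is at distance $t$ from $h_v$. Position $j$ of a wire from $v$ to $u$ is at distance $j$ from $h_v$ and $2n-j$ from $h_u$. Outside the star, $d(o,y)=\ell+\operatorname{depth}(y)$. Outside $Y_v$, $d(h_v,y)=\ell+d(o,y)$.*

*(b) For a relay $r$ of cluster $v$ and $t\ge1$,*
$$
B(r,t)=B(h_v,t-1)+f_r(t)+\{\text{positions }t,\ t+1\text{ of its wire}\}, \tag{5}
$$
*where nonexistent positions are omitted.*

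*(c) No agent is equidistant from two adjacent agents of the star.*

*(d) $N=45n(q+1)+3n-3q-8$ and $D\le4n-2$.*

The wires are short enough to deliver the forms $f_r(t)$ by time $t_0$. They are also long enough that a relay never gets news from a foreign hub before its own hub does.

### C. The first phase

The agents $\sigma_1^\circ$ and $\sigma_2^\circ$ serve as references. Subtracting their messages from those of $\sigma_1$ and $\sigma_2$ isolates the next layer of the stream.

**Lemma 5.** *Let $1\le t\le n$, and suppose the hub and relays of a cluster are exact before time $t$. Let $\sigma$ be a stream of that cluster. At time $t$, the hub and the relays with $\sigma\in P$ know $\sigma(t)$, and the relays with $\sigma\in Q$ know $\sigma(t+1)$.*

Partition $Y_v$ into *cells*: each layer $\sigma(2)$ is one cell, and all other cells are single agents.

**Lemma 6.** *Every agent $x$ of the star is exact at all times $t<\ell+n+d(o,x)$. In particular, the hubs are exact before $t_0$. Every relay is exact through time $t_0$. Hub $h_v$ knows each cell of $Y_v$ at the time equal to its distance from $h_v$.*

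## V. Error Analysis

Let $\Lambda$ be the set of agents of depth $n$. It consists of the tips and the midpoints of the wires. Let $M_{uw}$ be the set of $6(q+1)$ midpoints between clusters $u$ and $w$, and put $\lambda_v=\Lambda\cap Y_v$.

At time $t_0$, hub $h_v$ learns $\lambda_u+\lambda_w$. This sum counts $M_{uw}$ twice, and the hub cannot correct the double count. We now follow the resulting error.

### A. Error dynamics

Let $Z$ be the space of vectors that

- are supported on the streams and $\Lambda$;
- are constant on each $\sigma(1)$, each $\sigma(2)$, and each $M_{uw}$;
- sum to zero over $A_i(t)$ for every cluster, every $i$, and every $t<n$.

Let $K_v$ consist of the vectors of $Z$ that vanish on $Y_v$ and are orthogonal to $\lambda_u$, to $\lambda_w$, and to all forms of relays aimed at $v$. For $k\ge0$, define recursively
$$
K_v^k=K_v\cap\{\mathbf 1-\varepsilon_u^j:\ u\ne v,\ 0\le j<k\}^\perp,\qquad \varepsilon_v^k=\Pi_{K_v^k}\mathbf 1. \tag{6}
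$$
These definitions commute with permutations of the hubs.

**Theorem 2.** *Let $k\ge0$, and suppose $\varepsilon_v^j\ne0$ for all $j<k$. For $t_k\le t<t_{k+1}$, hub $h_v$ has error $\varepsilon_v^k$ at time $t$, and every relay of cluster $v$ has that error at time $t+1$.*

Each step of (6) therefore takes $L$ rounds.

### B. Persistence of the error

**Theorem 3.** *$\varepsilon_v^k\ne0$ for all $0\le k<\lceil q/2\rceil(n-1)$.*

By symmetry, (6) reduces to a polynomial iteration in a single matrix. The third relay type in (4) couples consecutive layers, and the shared tips couple consecutive triples. Together they give this matrix order $qn$ distinct eigenvalues that are present in the initial error.

## VI. Conclusions

**Summary.** Bayesian agents with independent Gaussian observations, perfect recall, and optimal gains can need a quadratic number of rounds to agree.

**Contributions.** (a) The $O(N)$ conjecture of [3] is false, even for bounded degree. (b) The $N^2$ bound of [2] is tight up to a constant. (c) The $2ND$ bound of [3] is tight up to a constant for all diameters from $14$ to $N$.

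These results concern exact convergence, as do [2] and [3]. They do not show that approximate learning is slow. In our networks, the hubs already have MSE $1/(N-10q-8)$ at time $t_0-1$. We have not optimized the constants.

## Appendix

### Proof of Propositions

#### A. Proof of Proposition 1

Suppose the information of $x$ is $Cz$, where the rows of $C$ are an orthonormal basis of $U_x(t)$. Given $\theta$, we have $Cz\sim\mathcal N(\theta C\mathbf 1,I)$. With $p=C^TC\mathbf 1=p_x(t)$, the posterior has mean $p^Tz/\|p\|^2$ and variance $1/\|p\|^2$. Here $p\ne0$ because $e_x\in U_x(t)$. Announcing this mean is equivalent to announcing $p^Tz$, which gives the recursion by induction. Equation (2) is the projection formula for $U_x(t)\oplus\operatorname{range}\Psi$.

If all estimators agree, the vectors $p_x(t)$ are proportional. The identity $\mathbf 1^Tp=\|p\|^2$ makes them equal. Since $\varepsilon_x(t)$ vanishes at $x$, the common error is zero. The converse is immediate. ∎

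#### B. Proof of Proposition 2

Each asserted distance is attained by a path. It is therefore enough to check that the asserted distance function changes by at most one along each edge.

(a) For distances from $h_v$, only the ends of wires need checking. The last agent of an outgoing wire has value $L+1$ and is joined to a hub of value $L$. A relay aimed at $v$ has value $L+1$, and its neighbors have values $L$, $L+1$, or $L+2$. The formula for $d(o,y)$ holds because every path from $o$ leaves the star at a hub.

(b) Assign level $2$ to the wire of $r$ and to $Q(t)$ for $t\ge2$. Assign level $1$ to the remaining agents of the sets $P(t)$, and level $0$ to all other agents. Equation (5) says that
$$
d(r,y)=d(h_v,y)+1-\operatorname{level}(y).
$$
Edges within a level satisfy the required bound. For the other edges:

- All neighbors of $r$ have value $1$.
- The hub has value $1$, and the layers $\sigma(1)$ have value $1$ or $2$.
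- The other relays of the cluster have value $2$, and the layers $\sigma(2)$ have value $1$, $2$, or $3$.
- The values on $(\sigma(1),\sigma(2))$ are $(1,1)$, $(1,2)$, or $(2,3)$.
- The level of a tip exceeds that of an adjacent $\sigma_{n-1}$ by $0$, $1$, or $2$.
- The last agent of the wire and its target hub have values $L$ and $L+1$.

(c) Let $x$ lie on arm $v$ at distance $m$ from $o$. If $y$ is off this arm, then
$$
d(x,y)=\min\{m+d(o,y),\ \ell-m+d(h_v,y)\}.
$$
By (a), $d(o,y)+d(h_v,y)\equiv\ell\pmod 2$. Hence the parity of $d(x,y)$ alternates with $m$. This also holds for $y$ on the arm, which is a shortest path.

(d) The star, streams, tips, and wires contain respectively $3n-2$, $9(q+1)(n+1)$, $3(2q+1)$, and $18(q+1)(2n-1)$ agents. Every agent is within distance $2n-1$ of $o$. ∎

### Proof of Lemmas

#### C. Proof of Lemma 1

The inclusions in (a) and (b) follow by induction on $t$ and the triangle inequality. In (b), a new message comes either from an agent of $X$, to which the induction hypothesis applies, or from an adjacent agent of $\partial X$. Part (c) characterizes orthogonal projection, and it gives the second sentence of (a). ∎

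#### D. Proof of Lemma 2

We use induction on $j-i$. The case $j=i+1$ is immediate. The case $(i,j)=(k-2,k)$ follows from $p_{x_{k-1}}(1)=X_{k-2}+X_{k-1}+X_k$.

Otherwise $i+1\le k-2$, so $x_{i+1}$ has degree two. Put $t=j-i-1$. By induction, $U_{x_{i+1}}(t)$ is spanned by $X_{i+1},\dots,X_j$ and the messages $p_{x_i}(s)$, $s<t$. The vector $X_j$ is orthogonal to the other generators, by Lemma 1(a). Agent $x_i$ knows those other generators at time $t$. Projecting $\mathbf 1$ gives $p_{x_{i+1}}(t)\in X_j+U_{x_i}(t)$. ∎

#### E. Proof of Lemma 3

With $H_0=B(x,-1)=\emptyset$, we have $B(y,s-1)-B(x,s-2)=H_s+H_{s-1}$. Agent $x$ knows the left side at time $t$ for every $s\le t$. Induction on $s$ gives the claim. ∎

#### F. Proof of Lemma 4

Give the interior agent $x_m$ at time $t$ the indices $(i,j)=(t-m,\ t-k+m)$. Then $j\le i+k-2$. We claim that, whenever $i\le s$, the space $U_{x_m}(t)$ is spanned by
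$$
e_{x_l}\ \ (|l-m|\le t),\qquad B(x_0,i')\ \ (0\le i'\le i),\qquad B(x_k,j')\ \ (0\le j'\le j). \tag{7}
$$
Lemma 1(b) shows that $U_{x_m}(t)$ is contained in this span. Lemma 2, applied in both directions, shows that the unit vectors are known.

*Positivity.* Suppose the claim holds for $(m,t)$, and expand the message in the generators (7). At an agent $y$ off the path, its value has the form $\alpha_{d(x_0,y)}+\beta_{d(x_k,y)}$. Here $\alpha_{i'}=0$ for $i'>i$ and $\beta_{j'}=0$ for $j'>j$, while $\alpha_i$ and $\beta_j$ are the coefficients of the two largest balls. Put $\gamma=1-\beta$.

The error sums to zero over each known sphere about $x_0$ or $x_k$, and it vanishes at the path agents in those spheres. Consequently:

- each $\alpha_{i'}$, $1\le i'\le i$, is an average of values of $\gamma$;
- each $\gamma_{j'}$, $1\le j'\le j$, is an average of values of $\alpha$, at least one of which is zero by (ii).

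If the smallest of these $\gamma_{j'}$ were negative, all values of $\alpha$ would be at least that minimum. Every $\gamma_{j'}$ would then strictly exceed it, a contradiction. In the same way, the largest cannot be at least $1$. Thus $0\le\gamma_{j'}<1$, and $\beta_j>0$ when $j\ge1$. By (i), the average defining $\alpha_i$ includes a value $\gamma=1$. Hence $\alpha_i>0$ when $i\ge1$.

*Induction on $t$.* Balls of radius zero are unit vectors. By time $t-1$, agent $x_m$ knows the balls in (7) with $i'<i$ and $j'<j$. Its next message from the left is either $B(x_0,i)$ itself or has indices $(i,j-2)$. By positivity, this message reveals $B(x_0,i)$. Its next message from the right is either $B(x_k,j)$ itself or has indices $(i-2,j)$, and it reveals $B(x_k,j)$. This proves the claim.

At time $i+k$, agent $x_k$ receives a message with indices $(i,i+k-2)$. It knows its own earlier balls and the unit vectors of the path. Induction on $i$, using $\alpha_i>0$, shows that it knows $B(x_0,i)$. ∎

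#### G. Proof of Lemma 5

Let $R_1$ consist of the hub and the relays with $\sigma\in P$. Let $R_2\subseteq R_1$ consist of the relays with $\sigma\in Q$. The case $t=1$ follows from adjacency. A message sent before time $s$ by an agent of $R_1\cup\{\sigma_1\}$ is supported within distance $s$ of the hub. It is therefore orthogonal to $\sigma(s+1)$ and $\sigma(s+2)$.

Let $W_2(s)$ be spanned by $e_{\sigma_2}$, $e_{\sigma_2^\circ}$, the layers $\sigma(3),\dots,\sigma(s+1)$, and the messages of $R_2\cup\{\sigma_1\}$ before time $s$. We claim that, for $1\le s\le n-2$,
$$
U_{\sigma_2^\circ}(s)=W_2(s),\qquad U_{\sigma_2}(s)=W_2(s)\oplus\mathbb R\sigma(s+2).
$$
The sum is orthogonal, so the claim implies
$$
p_{\sigma_2}(s)-p_{\sigma_2^\circ}(s)=\sigma(s+2). \tag{8}
$$
The claim holds for $s=1$. In the induction step, $\sigma_2^\circ$ learns $\sigma(s+2)$ from (8). By Lemma 2, the message of $\sigma_3$ adds exactly $\sigma(s+3)$ to the space of $\sigma_2$. All their other neighbors are common. This proves the claim, and (8) gives the assertion for $R_2$.

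Next let $W_1(s)$ be spanned by $e_{\sigma_1}$, $e_{\sigma_1^\circ}$, the layers $\sigma(2),\dots,\sigma(s)$, and the messages of $R_1$ before time $s$. We claim that, for $1\le s\le t-1$,
$$
U_{\sigma_1^\circ}(s)=W_1(s),\qquad U_{\sigma_1}(s)=W_1(s)\oplus\mathbb R\sigma(s+1)\oplus\mathbb R(e_{\sigma_2}-e_{\sigma_2^\circ}).
$$
The messages of $R_1$ involved here are balls, and each contains both or neither of $\sigma_2,\sigma_2^\circ$. So this sum is also orthogonal, and the claim implies
$$
p_{\sigma_1}(s)-p_{\sigma_1^\circ}(s)=\sigma(s+1). \tag{9}
$$
The claim holds for $s=1$. In the induction step, $\sigma_1^\circ$ learns $\sigma(s+1)$ from (9). Since $W_2(s)\subseteq U_{\sigma_1}(s)$, the two messages in (8) add exactly $\sigma(s+2)$ to the space of $\sigma_1$. This proves the claim, and (9) gives the assertion for $R_1$. ∎

#### H. Proof of Lemma 6

All assertions hold at time zero. Assume they hold before time $t$, and consider those that concern time $t$.

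*Relays.* A relay hears the first term of (5) from its hub and knows the last term by Lemma 2. It knows $f_r(t)$ by Lemma 5, because layers within one triple are pairwise equal or disjoint. It is therefore exact.

*Cells.* The hub learns its arm and its incoming wires by Lemma 2. It learns the stream layers by Lemma 5. The layers $a_i(n)$ give the tips $\delta_i$, and subtraction from $b_i^u(n)$ gives the tips $\eta_i$. Position $1$ of an outgoing wire is a neighbor. Position $t\ge2$ is the only unknown term in the relay's message (5) at time $t-1$.

*Hubs.* By Lemma 3 and Proposition 2(c), $h_v$ knows its half-spheres toward the arm, up to radius $t$. These contain every agent of $B(h_v,t)\setminus Y_v$. The rest of the ball is a union of known cells.

*Center.* By Lemma 3, $o$ knows its three half-spheres of radius $t$. For $t<\ell+n$ they are disjoint, so their sum is its sphere of radius $t$.

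*Interior agents of arm $v$.* Such an agent knows its two half-spheres of radius $t$. The one toward the hub is either a single agent of the arm or a set of agents of $Y_v$ outside the star. In the second case its members have a common distance $j$ from $h_v$, hence a common depth $\min(j,2n-j)$ and a common distance from $o$. In both cases it is disjoint from the other half-sphere or contained in it. The agent therefore knows their union, and hence its ball. ∎

### Proof of Theorems

#### I. Proof of Theorem 1

We use Theorems 2 and 3, whose proofs follow. Put $\kappa=\lceil q/2\rceil(n-1)$. These theorems show that a hub has nonzero error at time $t_\kappa-1$. Error norms do not increase with time, so $\tau\ge t_\kappa$, which is (3). Proposition 2(d) gives the size and diameter.

(a) For $q=1$, a hub has one arm neighbor, $12$ stream neighbors, $12$ relays, and $12$ incoming wires. All other degrees are smaller. Moreover,
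$$
\tau\ge2n^2-n\ge\tfrac74n^2\ge N^2/5000 .
$$

(b) Take $n=\max\{4,\lfloor D/93\rfloor\}$ and $q=\lfloor N/(93n)\rfloor\ge1$. Then $\mathcal G(q,n)$ has at most $N$ agents and diameter at most $D$. Also $n\ge D/186$ and $qn\ge N/186$. Hence
$$
\tau\ge q(n-1)^2\ge\tfrac9{16}qn^2\ge ND/62000 .
$$
The upper bound is (1). ∎

#### J. Proof of Theorem 2

Put $c=V\setminus\Lambda$. Then $c\perp Z$, while $\Lambda$ and the $\lambda_v$ belong to $Z$. For $s<t_0$, the ball $B(h_u,s)$ contains all or none of each $A_i(t)$, and it meets $\Lambda$ in $\emptyset$ or $\lambda_u$. Thus, for every hub $h_u$,
$$
B(h_u,s)\in Z^\perp+\mathbb R\lambda_u\qquad(s<t_0). \tag{10}
$$
Together with (5) and Lemma 6, this gives the following fact.

**(O)** $K_v$ is orthogonal to every hub message sent before $t_0$, and to every message sent through time $t_0$ by a relay aimed at $v$.

Hub $h_v$ knows $c$ by time $t_0-1$, since its ball is then $c+\lambda_v$ and $\lambda_v$ is a sum of cells.

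We use induction on $k$ and assume the theorem for all smaller indices. Put
$$
\pi_v^{-1}=\lambda_v,\qquad \pi_v^j=\Lambda-\varepsilon_v^j\quad(j\ge0),\qquad \pi^j=\pi_1^j+\pi_2^j+\pi_3^j .
$$
All these vectors lie in $Z$. For $0\le j<k$, the message of $h_v$ during $[t_j,t_{j+1})$ is $c+\pi_v^j$.

**Step 1: for $-1\le j<k$, every hub knows $\pi^j$ at time $t_{j+1}$.**

We use induction on $j$. Define
$$
C_j=Z^\perp\oplus\operatorname{span}\{\pi_v^i:\ 1\le v\le3,\ -1\le i\le j\},\qquad \rho_j=\Pi_{C_j}\mathbf 1 .
$$
The space $C_j$ contains all vectors supported on the star. By (10), it also contains every hub message sent before $t_{j+1}$. The vector $\rho_j$ is $c$ plus the projection of $\Lambda$ onto the second summand. It is invariant under all permutations of the hubs, so
$$
\rho_j=c+\sum_{i=-1}^{j}\gamma_i\pi^i \tag{11}
$$
for some scalars $\gamma_i$.

We first follow the messages inward. The center knows $c=B(o,\ell+n-1)$ by Lemma 6. It knows each half-sphere $\lambda_v$ at time $\ell+n=t_{-1}+\ell$ by Lemma 3.

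Now let $0\le i\le j$, and consider the agent of arm $v$ at distance $m$ from $h_v$, $1\le m<\ell$, at time $t_i+m$. Apply Lemma 1(b) to the star without its hubs. The agent's space lies in the span of vectors supported on the star, messages of $h_v$ through time $t_i$, and messages of the other hubs before $t_i$. All of these are orthogonal to $\varepsilon_v^i$. For the messages of $h_v$, this holds because they lie in $U_{h_v}(t_i)$. For the other hubs, it follows from (O) and (6). By Lemma 1(c) and induction on $m$, the agent repeats $c+\pi_v^i$. Thus $o$ knows $\pi_v^i$ at time $t_i+\ell$, and it knows $\rho_j$ at time $t_j+\ell$.

We next follow $\rho_j$ outward. Consider an agent at distance $m$ from $o$, $0\le m<\ell$, at time $t_j+\ell+m$. Only hub messages sent by time $t_j+2m<t_{j+1}$ can have reached it. Its space therefore lies in $C_j$. By Lemma 1(c) and induction on $m$, its message is $\rho_j$. Every hub thus knows $\rho_j$ at time $t_{j+1}$.

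It remains to show that $\gamma_j\ne0$ in (11). For $j=-1$, this follows from $\Lambda^T\pi^{-1}>0$. Suppose $j\ge0$ and $\gamma_j=0$. Then each hub already knows $\rho_j$ at time $t_j$, so $\|\varepsilon_v^j\|\le\|\mathbf 1-\rho_j\|$. But $\mathbf 1-\varepsilon_v^j\in C_j$, and $\rho_j$ is the unique point of $C_j$ nearest to $\mathbf 1$. Hence $\varepsilon_v^j=\mathbf 1-\rho_j$ for all three $v$. This vector vanishes on $Y_1\cup Y_2\cup Y_3=V$, contrary to the hypothesis.

**Step 2: $h_v$ knows $\mathbf 1-\varepsilon_v^k$ at time $t_k$.**

Call the automorphism that exchanges $u$ and $w$ the *reflection*. Let $r$ be a relay of cluster $u$ aimed at $v$, attached to the triple $A_i$, and let $r'$ be its reflection. We first show that $h_v$ knows $f_r(t)+f_{r'}(t)$ at time $t_0$, for every $t$.

Apply Lemma 4 to the wire from $r$ to $h_v$, a shortest path of length $2n-1$, with $s=n-1$. Lemma 6 supplies the exactness hypotheses.

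- For (i) at radius $t$, take an agent of $b_i^v(t+1)$ if $Q=A_i$, and an agent of $b_i^v(t)$ otherwise. It is at distance $t$ from $r$ and at least $L+t$ from $h_v$.
- For (ii), use the shortest path from $h_v$ through $o$ and $h_w$ to a tip of cluster $w$. It has length $t_0$, and all its agents are at distance at least $n$ from $r$.

So at time $t_0$ the hub knows $B(r,t)$ for $t\le n-1$, and likewise $B(r',t)$.

For $1\le t\le n-1$, the two vectors
$$
B(h_u,t-1)+B(h_w,t-1)\qquad\text{and}\qquad B(h_v,L+t-1)-B(h_v,L-t)
$$
agree outside $Y_v$ and are constant on its cells. The hub knows the second, hence the first. Equation (5) now gives $f_r(t)+f_{r'}(t)$. For $t=n$, all three types in (4) have the form $A_i(n)$, which is the difference of the forms of the first two types at $t=n-1$. For $t>n$ the forms vanish.

We have
$$
\mathbf 1-\varepsilon_v^k=c+\Pi_{Z\ominus K_v^k}\Lambda ,
$$
where $\ominus$ denotes orthogonal complement within $Z$. The space $Z\ominus K_v^k$ is spanned by

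- the vectors of $Z$ supported on $Y_v$;
- the vectors $\pi_u^j$ and $\pi_w^j$ for $-1\le j<k$;
- the projections onto $Z$ of the forms of relays aimed at $v$.

The projection of a form differs from that form by a combination of sets $A_i(t)$, $t<n$, which are themselves forms of relays aimed at $v$.

The vector $\Pi_{Z\ominus K_v^k}\Lambda$ is invariant under the reflection. Averaging it with its reflection expresses it through cells of $Y_v$, the vectors $f_r(t)+f_{r'}(t)$, and the vectors $\pi^j-\pi_v^j$ for $j<k$. By Step 1, the hub knows all of these at time $t_k$.

**Step 3: no other useful information arrives before $t_{k+1}$.**

Let $X$ be the union of the star and $Y_v$, with $h_u$, $h_w$, and the relays aimed at $v$ removed. The removed agents form $\partial X$. They are at distance at least $L$ from $h_v$ and at least $L+1$ from every relay of cluster $v$.

Let $t_k\le t<t_{k+1}$. By Lemma 1(b), the space of $h_v$ at time $t$ lies in the span of $\mathbb R^X$ and the messages sent from $\partial X$ by time $t-L<t_k$. The same holds for each relay of cluster $v$ at time $t+1$.

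Every such message is covered by (O) or, by the induction hypothesis, equals $\mathbf 1-\varepsilon_u^j$ or $\mathbf 1-\varepsilon_w^j$ for some $j<k$. It is therefore orthogonal to $\varepsilon_v^k$, and so is $\mathbb R^X$. By Step 2 and Lemma 1(c), the hub has error $\varepsilon_v^k$ at time $t$. Its relays hear this message and, again by Lemma 1(c), have the same error at time $t+1$. ∎

#### K. Proof of Theorem 3

**Step 1: coordinates.** Consider arrays $\phi=(\phi_{i,t})$, $0\le i\le q$, $1\le t\le n$, with $\phi_{0,n}=0$. Put $\phi_{q+1,n}=0$ and $g^T\phi=\sum_{i=1}^q\phi_{i,n}$.

Define $\iota_v\phi\in Z$ to vanish on $Y_v$ and to have the following sums in each cluster $u\ne v$. Here $t<n$, and $w$ is the third index.

| Set | Sum of $\iota_v\phi$ |
|---|---|
| $a_i(t)$ | $\phi_{i,t}$ |
| $b_i^v(t)$ | $-\phi_{i,t}-\phi_{i,t+1}$ |
| $b_i^w(t)$ | $\phi_{i,t+1}$ |
| $\{\delta_i\}$ | $\phi_{i,n}$ |
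| $\{\eta_i\}$ | $-\phi_{i,n}-\phi_{i+1,n}$ |
| $M_{uw}$ | $g^T\phi$ |

Once the sums over the layers of the $a_i$ are given, the constraints defining $K_v$ force the other rows and impose nothing further. Hence $\iota_v$ is an isomorphism onto the reflection-invariant part of $K_v$. By symmetry, $\varepsilon_v^k=\iota_v\phi^k$ with $\phi^k$ independent of $v$.

Let $\omega_t=2$ for $t\le2$ and $\omega_t=1$ otherwise. Define symmetric matrices $\Delta\succ0$ and $J\succeq0$ by
$$
\phi^T\Delta\phi=\sum_{i=0}^q\sum_{t<n}\frac{3\phi_{i,t}^2}{2\omega_t}+\sum_{i=1}^q\phi_{i,n}^2+\sum_{i=0}^q(\phi_{i,n}+\phi_{i+1,n})^2,
$$
$$
\phi^TJ\phi=\sum_{i=0}^q\sum_{t<n}\frac{(\phi_{i,t}+2\phi_{i,t+1})^2}{2\omega_t}.
$$
The supports of $\iota_v\phi$ and $\iota_u\phi'$ meet only in cluster $w$, where the two $b$-streams exchange roles. The table therefore gives
$$
\iota_v^T\mathbf 1=-g,\qquad \iota_v^T\iota_v=\Gamma:=2(\Delta+J)+\frac{gg^T}{6(q+1)},\qquad \iota_v^T\iota_u=\Delta-J. \tag{12}
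$$

**Step 2: polynomial iteration.** Put $T=\Gamma^{-1}(\Delta-J)$. By (12), $\phi^0=-\Gamma^{-1}g$, and
$$
\Pi_{K_v}\tfrac12(\iota_u\phi+\iota_w\phi)=\iota_vT\phi ,
$$
since the left side is reflection-invariant. By (6), $\varepsilon_v^k=\Pi_{K_v}(\mathbf 1-y)$, where $y$ is a combination of the vectors $\mathbf 1-\varepsilon_u^j$ and $\mathbf 1-\varepsilon_w^j$, $j<k$. Averaging over the reflection gives scalars $c_j$ such that
$$
\phi^k=\Big(1-\sum_{j<k}c_j\Big)\phi^0+\sum_{j<k}c_jT\phi^j .
$$
By induction, $\phi^k=F_k(T)\phi^0$ for a polynomial $F_k$ of degree at most $k$ with $F_k(1)=1$. In particular, $F_k\ne0$. So $\phi^k=0$ would force the Krylov space $\mathcal K=\operatorname{span}\{T^j\phi^0:j\ge0\}$ to have dimension at most $k$. It suffices to prove that
$$
\dim\mathcal K\ge\lceil q/2\rceil(n-1). \tag{13}
$$

Put $S=(\Delta+J)^{-1}(\Delta-J)$ and $\zeta=(\Delta+J)^{-1}g$. By the rank-one inversion formula, $\phi^0$ is a nonzero multiple of $\zeta$, and the range of $S-2T$ lies in $\mathbb R\zeta$. Thus $\mathcal K$ contains $\zeta$ and is invariant under $S$.

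The matrix $S$ is self-adjoint for the inner product defined by $\Delta+J$. In this inner product, the pairing of $\zeta$ with $\phi$ is $g^T\phi$. A solution of $J\phi=\mu\Delta\phi$ is an eigenvector of $S$ with eigenvalue $(1-\mu)/(1+\mu)$. Hence $\dim\mathcal K$ is at least the number of distinct $\mu\ge0$ that admit such a solution with $g^T\phi\ne0$.

**Step 3: counting eigenvalues.** For odd $j\in\{1,\dots,q\}$, put $\alpha=j\pi/(q+1)$ and $\phi_{i,t}=\sin(i\alpha)\psi_t$. Then $J\phi=\mu\Delta\phi$ reduces to the $n$-dimensional problem
$$
J_0\psi=\mu\Delta_\alpha\psi, \tag{14}
$$
where
$$
\psi^TJ_0\psi=\sum_{t<n}\frac{(\psi_t+2\psi_{t+1})^2}{2\omega_t},\qquad \Delta_\alpha=\operatorname{diag}\Big(\frac3{2\omega_1},\dots,\frac3{2\omega_{n-1}},\ 3+2\cos\alpha\Big)\succ0 .
$$

The matrix $J_0$ is tridiagonal with nonzero off-diagonal entries. For a given $\mu$, the first $n-1$ equations of (14) therefore determine $\psi$ up to scale. So (14) has $n$ simple nonnegative eigenvalues, at least $n-1$ of them positive.

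Every eigenvector has $\psi_n\ne0$, since otherwise the equations read backward give $\psi=0$. Because $j$ is odd,
$$
g^T\phi=\psi_n\sum_{i=1}^q\sin(i\alpha)=\psi_n\cot(\alpha/2)\ne0 .
$$

Finally, a positive $\mu$ cannot occur for two values of $\alpha$. The first $n-1$ equations do not involve $\alpha$ and fix $\psi$ up to scale, and the last equation then determines $\cos\alpha$. There are $\lceil q/2\rceil$ values of $\alpha$, each contributing at least $n-1$ positive eigenvalues. This proves (13). ∎

## References

[1] S. Das and J. M. F. Moura, "Consensus+innovations distributed Kalman filter with optimized gains," *IEEE Transactions on Signal Processing*, vol. 65, no. 2, 2017. arXiv:1605.06096.

[2] P. M. DeMarzo, D. Vayanos, and J. Zwiebel, "Persuasion bias, social influence, and unidimensional opinions," *Quarterly Journal of Economics*, vol. 118, no. 3, pp. 909–968, 2003.

[3] E. Mossel, N. Olsman, and O. Tamuz, "Efficient Bayesian learning in social networks with Gaussian estimators," in *54th Allerton Conference on Communication, Control, and Computing*, 2016. arXiv:1002.0747; first version by E. Mossel and O. Tamuz, 2010.

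[4] J. D. Geanakoplos and H. M. Polemarchakis, "We can't disagree forever," *Journal of Economic Theory*, vol. 28, no. 1, pp. 192–200, 1982.

[5] S. Aaronson, "The complexity of agreement," in *37th ACM Symposium on Theory of Computing*, 2005.

[6] M. Kearns, A. Roth, and E. Ryu, "Networked information aggregation via machine learning," in *ACM–SIAM Symposium on Discrete Algorithms*, 2026.

[7] A. Pal, "Optimal lower bounds for networked information aggregation," arXiv:2608.15472, 2026.

[8] M. Bateni, Z. Hadizadeh, M. Hajiaghayi, M. JafariRaviz, and S. Taherijam, "Optimal rates for agentic networked information aggregation," arXiv:2609.05318, 2026.

[9] M. Bateni, Z. Hadizadeh, M. Hajiaghayi, M. JafariRaviz, and S. Taherijam, "Optimal networks for agentic information aggregation," arXiv:2609.35537, 2026.

[10] Y. Arjevani and O. Shamir, "Communication complexity of distributed convex learning and optimization," in *Advances in Neural Information Processing Systems*, 2015.

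[11] K. Scaman, F. Bach, S. Bubeck, Y. T. Lee, and L. Massoulié, "Optimal algorithms for smooth and strongly convex distributed optimization in networks," in *International Conference on Machine Learning*, 2017.
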